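\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=.8cm,label=\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\TCR}{TCR}
\DeclareMathOperator{\TRR}{TRR}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
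\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}\LARGE On the geometric fixed-points of real topological\\ cyclic homology without boundedness\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how far the formula of Dotto, Moi and Patchkoria for the geometric fixed-points of real topological cyclic homology extends. At odd primes it holds for every ring spectrum with anti-involution. At the prime $2$ it holds for all algebras over a connective commutative ring spectrum $k$ if and only if a certain Euler class is nilpotent in the Borel cohomology defined by $\THR(k)$. In particular it holds for all algebras over $\Z$ and over $ko$, with no boundedness assumption. Over the sphere spectrum it holds for every $(-1)$-connective ring spectrum, and fails for some $(-2)$-connective ones.
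\end{abstract}

\section*{Introduction}

Real topological cyclic homology is the invariant through which trace methods are expected to reach hermitian K-theory and L-theory. For a ring spectrum with anti-involution $A$, H\o genhaven \cite{Hog} defined the genuine $\Z/2$-spectrum $\TCR(A;p)$, following \cite{BHM}, as a limit of fixed-points of the real topological Hochschild homology $\THR(A)$. The part of it which is related to L-theory is its geometric fixed-points spectrum. We write $(-)^\phi$ for $(-)^{\phi\Z/2}$.

Dotto, Moi and Patchkoria \cite{DMP} found a finite formula for this spectrum. For odd $p$ it says that the natural map
\[
\TCR(A;p)^{\phi}\longrightarrow \THR(A)^\phi\simeq A^{\phi}\otimes_AA^{\phi}
\]
is an equivalence. For $p=2$ it says the same of a natural map to an equaliser,
\[
\gamma_A\colon \TCR(A;2)^{\phi}\longrightarrow
\eq\Big(f,r\colon \big(A\otimes_{N_e^{C_2}A}N_e^{C_2}(A^{\phi})\big)^{C_2}\rightrightarrows A^{\phi}\otimes_AA^{\phi}\Big),
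\]
where $f$ is the inclusion of fixed-points and $r$ is the passage to $C_2$-geometric fixed-points. They prove this when the equivariant spectrum $\THR(A)$ is bounded below \cite[Corollary 2.5, Theorem 2.14]{DMP}, for instance when $A$ is connective. The theory of Quigley and Shah \cite{QS} needs only that the underlying spectrum $\THH(A)$ is bounded below. We know of no general result beyond that range.

The goal of this paper is to decide what remains true without boundedness. At odd primes nothing is lost.

\begin{theoremA}\label{A}
Let $p$ be an odd prime. For every ring spectrum with anti-involution $A$, the map $\TCR(A;p)^{\phi}\to A^{\phi}\otimes_AA^{\phi}$ is an equivalence.
\end{theoremA}

We prove this in \S\ref{sec:odd}, for all real $p$-cyclotomic spectra. At the prime $2$ the answer depends on the base ring. Let $\sigma$ be the determinant representation of $O(2)$, let $V(m)$ be the plane on which rotations act through their $m$-th power, and let $\eps_c$ be the Euler class of $V(2^c)\oplus\sigma$.

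\begin{theoremA}\label{B}
Let $k$ be a commutative ring spectrum with involution whose underlying spectrum is connective. The following are equivalent.
\begin{enumerate}
\item The map $\gamma_A$ is an equivalence for every $k$-algebra with anti-involution $A$.
\item The map $\gamma_A$ is an equivalence for every such $A$ whose underlying spectrum is $(-2)$-connective.
\item For some $c$, the class $\eps_c$ is nilpotent in the $RO(O(2))$-graded Borel cohomology ring $\pi_\star\THR(k)^{hO(2)}$.
\end{enumerate}
\end{theoremA}

The implication from iii) to i) is proved in \S\ref{sec:base}, and the one from ii) to iii) in \S\ref{sec:counter}. Condition iii) follows from a Lichtenbaum--Quillen property of $\TC(k)$ (Proposition \ref{LQ}). This gives the first case of the next result. The second comes from the same nilpotence argument.

\begin{theoremA}\label{C}
The map $\gamma_A$ is an equivalence in each of the following cases, with no boundedness assumption on $A$.
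\begin{enumerate}
\item $A$ is an algebra with anti-involution over $H\Z$ or over $ko$.
\item The underlying spectrum of $A$ is $L_h$-local at the prime $2$, for some height $h$.
\end{enumerate}
\end{theoremA}

Condition iii) of Theorem \ref{B} fails for the sphere spectrum and for the Real bordism spectrum $MU_\R$. This leads to the optimal connectivity bound for the formula.

\begin{theoremA}\label{D}
The map $\gamma_A$ is an equivalence whenever the underlying spectrum of $A$ is $(-1)$-connective. There is a ring spectrum with anti-involution $A$, whose underlying spectrum and $\Z/2$-fixed-points are $(-2)$-connective, such that $\gamma_A$ is not injective on $\pi_0$. Moreover, the functor $\TCR(-;2)^\phi$ does not preserve sequential colimits of such $(-2)$-connective ring spectra.
\end{theoremA}

The target of $\gamma_A$ does preserve sequential colimits, so no other natural map can take the place of $\gamma_A$. Theorem A of \cite{DMP} is stated for all $A$ with bounded below underlying spectrum and fixed-points, and Theorem \ref{D} shows that at the prime $2$ it is false in that generality. The reason is that $\THR(A)$ need not be bounded below when $A$ is. Their Theorem 2.14, where the hypothesis is put on the cyclotomic spectrum, is unaffected. So are their calculations, which concern connective ring spectra.

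The two directions of Theorem \ref{B} use the same classes. The Frobenius maps are controlled by the squaring maps $S^{V(2^n)}\to S^{V(2^{n+1})}$. If $\eps_c$ is nilpotent, composites of these maps are killed by a fixed power of the Euler class of $\sigma$, and such a uniform bound survives inverse limits. If it is not, we place test spectra of growing complexity inside $\THR$ of a single ring spectrum, and sum their Euler classes to an element of $\ker\pi_0\gamma_A$. The use of nilpotent Euler classes follows Mathew, Naumann and Noel \cite{MNN}, and Lemma \ref{oriented} is an instance of their results. A related continuity property of $\TC/p$ for connective cyclotomic spectra is due to Clausen, Mathew and Morrow \cite{CMM}. The test spectra are realised by the theorem of Kan and Thurston \cite{KT}.

\paragraph*{Real TC and L-theory}\ \\
Nikolaus conjectured that $\TCR(A;2)^\phi$ is the normal L-theory of $A$; see the introduction of \cite{DMP}. A proof under a boundedness hypothesis has been announced by Harpaz, Nikolaus and Shah (see \cite[\S1.1]{QS}, and \cite{CDH4} for the status of that work). We do not use it. Since L-theory preserves filtered colimits, Theorem \ref{D} shows that with the classical definition of $\TCR$ there can be no such natural equivalence on all ring spectra with anti-involution, or even on the $(-2)$-connective ones. Theorem \ref{C} shows that this obstruction disappears for algebras over $\Z$.

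\tableofcontents

\section{Preliminaries}

\subsection{Equivariant spectra and Euler classes}

We write $G=O(2)$, and $\T$ for its subgroup of rotations. The subgroup $\Z/2$ is generated by complex conjugation, $C_m\leq\T$ has order $m$, and $D_m=\Z/2\ltimes C_m$ has order $2m$. We identify $G/C_m$ with $G$ by the $m$-th power map. All constructions are derived. A spectrum is $n$-connective if its homotopy groups vanish in degrees below $n$.

Equivariant spectra are genuine unless called Borel. A $G$-spectrum $Y$ is free if $EG_+\otimes Y\to Y$ is an equivalence. Maps out of a free $G$-spectrum are the same as maps of the underlying Borel $G$-spectra.

Let $V(m)$ be $\C$, with $z\in\T$ acting by $z^m$ and $\Z/2$ by conjugation. We will use the maps
\[
a\colon S^0\to S^\sigma,\qquad e_n\colon S^0\to S^{V(2^n)},\qquad \theta_n\colon S^{V(2^n)}\to S^{V(2^{n+1})}.
\]
The first two are Euler classes and $\theta_n(z)=z^2$. We set $\eps_n=ae_n$. Since $e_{n+1}=\theta_ne_n$, the class $\eps_{n+1}$ is a multiple of $\eps_n$. The unit circle of $V(2^n)$ is $G/D_{2^n}$, so there are cofibre sequences
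\begin{equation}\label{cof}
(G/D_{2^n})_+\longrightarrow S^0\xrightarrow{\ e_n\ }S^{V(2^n)}.
\end{equation}
Under these, $\theta_n$ corresponds to the projection $G/D_{2^n}\to G/D_{2^{n+1}}$. We let $M_\infty$ be the colimit of the maps $\theta_n$. Its underlying spectrum is $\Sigma^2\Sph[1/2]$.

For a $\Z/2$-spectrum $Y$ we have $Y^\phi=\colim_j(S^{j\sigma}\otimes Y)^{\Z/2}$. Thus $z\in\pi_0^{\Z/2}Y$ has non-zero image in $\pi_0Y^\phi$ exactly when $a^jz\neq0$ for all $j$.

We say that a stable map $x$ between representation spheres \emph{annihilates} $Y$ if $x\otimes Y$ is null. The next lemma holds for genuine and for Borel spectra, over $G$ or over $\Z/2$.

\begin{lemma}\label{annih}
\begin{enumerate}
\item The spectra annihilated by $x$ are closed under retracts, products, and tensoring with any object. If $x$ annihilates two terms of a fibre sequence, then $x^2$ annihilates the third. If $x$ annihilates each term of a tower, then $x^2$ annihilates its limit.
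\item If $Y$ is Borel or free, and $2$ is invertible on its underlying spectrum, then $a$ annihilates $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because representation spheres are invertible. If $x$ annihilates the outer terms of $Y'\to Y\to Y''$, then $x\otimes Y$ factors through $Y'$ tensored with a sphere, so $x^2$ annihilates $Y$. The other cases follow by rotation. The limit of a tower is the fibre of a map between products.

For ii), the fibre of $a$ is $(\Z/2)_+\to S^0$. Its composite with the transfer has underlying degree $2$, so it becomes split surjective after tensoring with $Y$.
\end{proof}

\begin{lemma}\label{theta}
For $n\geq c$, the class $a\theta_n$ is a multiple of $e_c$.
\end{lemma}

\begin{proof}
By (\ref{cof}) it suffices to show that $a\theta_n$ restricts to zero on $D_{2^c}$. The restriction of $\theta_n$ is inflated from the self-map $z\mapsto z^2$ of $S^{1+\sigma}$ over $D_{2^c}/C_{2^c}=\Z/2$. This map has degree $2$, and degree $0$ on fixed-points. It is therefore the transfer of $1$ in the Burnside ring of $\Z/2$, and $a$ kills transfers.
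\end{proof}

\begin{lemma}\label{oriented}
The class $\eps_1$ annihilates every Borel $G$-spectrum with only one non-zero homotopy group. For each $h$ there is a $j$ such that $\eps_1^j$ annihilates every Borel $G$-spectrum whose underlying spectrum is $L_h$-local at $2$.
\end{lemma}

\begin{proof}
Give $MU$ the trivial action. The unit sphere of $U=V(2)\oplus\sigma$ is the complex projective line of $V(1)\otimes_\R\C$. By the projective bundle theorem over $BG$, the map $MU\to\map(S(U)_+,MU)$ of Borel $G$-spectra is split injective. Its fibre is $\eps_1\colon S^{-U}\otimes MU\to MU$, which is therefore null.

A Borel $G$-spectrum $Y$ with one homotopy group is a retract of $MU\otimes Y$, and this proves the first claim. By the theorem of Hopkins and Ravenel \cite[Chapter 8]{Rav}, $L_h\Sph$ lies in the thick tensor ideal of spectra generated by $MU$. By Lemma \ref{annih} it is annihilated by some $\eps_1^j$. So is every $L_h$-local $Y$, since $Y\simeq L_h\Sph\otimes Y$.
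\end{proof}

\subsection{Real cyclotomic spectra and the comparison map}

We keep the conventions of \cite[\S1]{DMP}, and refer to the numbering of its arXiv version. Ring spectra are orthogonal and are replaced by flat ones. The $G$-spectrum $\THR(A)$ is the realisation of the dihedral nerve of $A$, so $\THR$ preserves smash products and sequential colimits.

A real $p$-cyclotomic spectrum is a $G$-spectrum $T$ with a $G$-map $T^{\phi C_p}\to T$ which is a $D_{p^m}$-equivalence for all $m$. It has restriction and Frobenius maps $R,F\colon T^{C_{p^m}}\to T^{C_{p^{m-1}}}$. The map $R$ is $G$-equivariant, and the underlying spectrum of its fibre is $T_{hC_{p^m}}$. We write $\TRR(T;p)$ for the limit along $R$, and we consider the $\Z/2$-spectra
\[
X_0(T)=T,\qquad X_m(T)=\fib\big(R-F\colon T^{C_{p^m}}\to T^{C_{p^{m-1}}}\big).
\]
Then $\TCR(T;p)$ is the fibre of $\id-F$ on $\TRR(T;p)$. It is also the limit of the $X_m(T)$, along either $R$ or $F$.

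For $p=2$, the Weyl group $C_2$ of $\Z/2$ acts genuinely on $T^\phi$, and we set
\[
E(T)=\eq\big(f,r\colon (T^\phi)^{C_2}\rightrightarrows T^\phi\big).
\]
Here $f$ is the forgetful map and $r$ is the composite $(T^\phi)^{C_2}\to(T^\phi)^{\phi C_2}\simeq T^\phi$. For $T=\THR(A)$ this is the equaliser of the introduction \cite[Lemma 1.2, Example 2.6]{DMP}. The following is the part of \cite{DMP} that does not use boundedness.

\begin{prop}[Dotto--Moi--Patchkoria]\label{DMP}
Let $T$ be any real $p$-cyclotomic spectrum. If $p$ is odd, $R^m\colon X_m(T)^\phi\to T^\phi$ is an equivalence for all $m$. If $p=2$, there is a natural equivalence $\lim_F X_m(T)^\phi\simeq E(T)$.
\end{prop}

\begin{proof}
For odd $p$, \cite[Theorem 2.1]{DMP} identifies $(T^{C_{p^m}})^\phi$ with a sum of $m+1$ copies of $T^\phi$, in such a way that $F$ and $R$ forget the first and the last copy. Their equaliser is the diagonal.

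For $p=2$, let $I_m$ be the $m$-fold iterated pullback of $(T^\phi)^{C_2}$ along $r$ and $f$. By \cite[Theorem 2.7, Remark 2.8]{DMP}, which hold for every $T$, there are maps $(T^{C_{2^m}})^\phi\to I_m$ carrying $F$ and $R$ to the projections which forget the last and the first factor. They form a pro-equivalence of towers along $F$, with the explicit pro-inverse given in the proof of \cite[Theorem 2.13]{DMP}. The equaliser of the two projections $I_{m+1}\rightrightarrows I_m$ is $E(T)$, compatibly in $m$, as in the proof of \cite[Theorem 2.14]{DMP}.
\end{proof}

We define the comparison map to be the composite
\[
\gamma_T\colon\TCR(T;2)^\phi\longrightarrow{\lim}_F\, X_m(T)^\phi\simeq E(T),
\]
and we write $\gamma_A$ for $\gamma_{\THR(A)}$.

\section{The geometric fixed-points of TCR}

\subsection{The odd primary case}\label{sec:odd}

Theorem \ref{A} is the case $T=\THR(A)$ of the following result.

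\begin{theorem}
For $p$ odd and every real $p$-cyclotomic spectrum $T$, the map $\TCR(T;p)^\phi\to T^\phi$ is an equivalence.
\end{theorem}

\begin{proof}
Let $W_m$ be the fibre of $R^m\colon X_m(T)\to T$. By Proposition \ref{DMP} we have $W_m^\phi=0$, so $W_m$ is a free $\Z/2$-spectrum.

We claim that $2$ is invertible on its underlying spectrum. The underlying fibre of $R\colon X_{i+1}(T)\to X_i(T)$ is the fibre of the map
\[
T_{hC_{p^{i+1}}}\longrightarrow T_{hC_{p^i}}
\]
induced by $R-F$. Here $R$ induces the zero map and $F$ induces the transfer. The groups $C_{p^i}$ have odd order, and they act trivially on $\pi_*(T/2)$ because the action extends to $\T$. Hence both sides have mod $2$ homotopy groups $\pi_*(T/2)$, and the transfer is multiplication by $p$. It is therefore an equivalence modulo $2$, which proves the claim.

By Lemma \ref{annih}, $a$ annihilates every $W_m$, and so $a^2$ annihilates $\lim_mW_m$. This limit is the fibre of $\TCR(T;p)\to T$, and its geometric fixed-points vanish.
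\end{proof}

\subsection{The prime 2}

\subsubsection{The fibre of the comparison map}

Let $\cC$ be the family of finite cyclic $2$-subgroups of $\T$. The fixed-points $(E\cC)^{C_2}$ are again a model for $E\cC$. So for a real $2$-cyclotomic spectrum $T$, the spectrum
\[
T'=E\cC_+\otimes T
\]
is real $2$-cyclotomic, and its structure map is a $G$-equivalence. Since $\cC$ contains no reflections, each $(T')^{C_{2^m}}$ is a free $\Z/2$-spectrum. In particular $X_m(T')^\phi=0$.

\begin{prop}\label{fibre}
The fibre of $\gamma_T$ is naturally equivalent to $\TCR(T';2)^\phi$.
\end{prop}

\begin{proof}
Let $T''$ be the cofibre of $T'\to T$. All the $X_m(T'')$, and hence their limit, have trivial underlying spectrum. On such $\Z/2$-spectra geometric and genuine fixed-points agree, so $\gamma_{T''}$ is an equivalence. Thus $\gamma_T$ and $\gamma_{T'}$ have the same fibre, and the target of $\gamma_{T'}$ is zero.
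\end{proof}

The following consequence lies within the range of \cite{DMP} and \cite{QS}. We record it for Theorem \ref{D}.

\begin{cor}\label{bounded}
If the underlying spectrum of $T$ is bounded below, then $\gamma_T$ is an equivalence. This applies to $T=\THR(A)$ when the underlying spectrum of $A$ is $(-1)$-connective.
\end{cor}

\begin{proof}
The underlying spectra of the $(T')^{C_{2^m}}$ are extensions of homotopy orbits of $T$, so they are uniformly bounded below. Being free, they are also uniformly bounded below as $\Z/2$-spectra. Geometric fixed-points commute with limits of such towers \cite[Lemma 2.4]{DMP}. Hence $\TRR(T';2)^\phi=0$, and Proposition \ref{fibre} applies.

The skeleta of $\THH(A)$ have quotients $A\otimes(\Sigma\overline A)^{\otimes q}$, where $\overline A$ is the cofibre of the unit. If $A$ is $(-1)$-connective, then $\Sigma\overline A$ is connective and $\THH(A)$ is $(-1)$-connective.
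\end{proof}

\subsubsection{A nilpotence criterion}

For a $G$-spectrum $Y$ we write $Y^{(s)}$ for $Y^{C_{2^s}}$, regarded as a $G$-spectrum.

\begin{theorem}\label{criterion}
Let $T$ be a real $2$-cyclotomic spectrum. Suppose that there are $c$ and $j$ such that $\eps_c^j$ annihilates the Borel $G$-spectrum underlying $T^{(s)}$, for every $s\geq0$. Then $\gamma_T$ is an equivalence.
\end{theorem}

\begin{proof}
The maps $(T')^{(s)}\to T^{(s)}$ are Borel equivalences. By Proposition \ref{fibre} we may therefore assume that $T=T'$, and we must show that $\TCR(T;2)^\phi=0$.

The definition of $X_m(Y)$ makes sense for any $G$-spectrum $Y$ with a $G$-map $R\colon Y^{(1)}\to Y$. We apply it to
\[
\widetilde T={\lim}_R\, T^{(s)},\qquad U_s=\fib(R^s\colon T^{(s)}\to T),\qquad U=\lim\nolimits_s U_s=\fib(\widetilde T\to T).
\]
We have $X_m(\widetilde T)=\lim_sX_{m+s}(T)\simeq\TCR(T;2)$. The map $F\colon X_{m+1}(\widetilde T)\to X_m(\widetilde T)$ is an equivalence by the five lemma: on the kernel and cokernel of $\pi_*(R-F)$ it agrees with $R$, which is invertible for $\widetilde T$. Since $X_m(T)^\phi=0$, the tower $\{X_m(U)^\phi\}$ along $F$ is constant with value $\TCR(T;2)^\phi$. We will show that it is pro-zero on homotopy groups.

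First we show that a power of $\eps_c$ annihilates $U$ as a genuine $G$-spectrum. The spectrum $U_s$ is an iterated extension of the fibres
\[
\fib\big(R\colon T^{(i)}\to T^{(i-1)}\big)\simeq(EG_+\otimes T)^{(i)},\qquad 1\leq i\leq s.
\]
These are free by the Adams isomorphism, so $U_s$ is free. By hypothesis and Lemma \ref{annih}, $\eps_c^{2j}$ annihilates $U_s$ as a Borel spectrum, and hence as a genuine one. Therefore $\eps_c^J$ annihilates $U$, where $J=4j$.

Next let $N_m=\map(S^{V(2^m)},U)^\T$. The sequence (\ref{cof}) gives fibre sequences of $\Z/2$-spectra
\[
N_m\longrightarrow U^\T\longrightarrow U^{C_{2^m}}.
\]
The map $R$ acts on these sequences, lowering $m$ by one, because $V(2^m)$ is the inflation of $V(2^{m-1})$ from $G/C_2$. The map $F$ acts by $\theta_{m-1}^*$ on the left and by the identity in the middle. We obtain a fibre sequence of towers along $F$,
\[
\fib(R-F\colon N_m\to N_{m-1})\longrightarrow\fib(R-\id\colon U^\T\to U^\T)\longrightarrow X_m(U).
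\]
The middle term is zero. Indeed, it is the limit over $s$ of the fibres of the endomorphisms $R^s$ of $\fib(R-\id\colon T^\T\to T^\T)$, and these endomorphisms are equivalences by the five lemma.

It remains to see that the tower $\{N_m^\phi\}$ is pro-zero. For $m\geq c$, Lemma \ref{theta} shows that $a^{2J}\theta_{m+J-1}\cdots\theta_m$ is a multiple of $\eps_c^J$, so it annihilates $U$. Hence the composite
\[
N_{m+J}\xrightarrow{\ F^J\ }N_m\xrightarrow{\ a^{2J}\ }S^{2J\sigma}\otimes N_m
\]
is null. Since $a$ is invertible on geometric fixed-points, $F^J\colon N_{m+J}^\phi\to N_m^\phi$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}, ii)]
The localisation $L_h$ is smashing, so $L_h$-local spectra form a tensor ideal closed under colimits. If $A$ is $L_h$-local, then so are $\THH(A)$, its homotopy orbits, and the underlying spectra of all $\THR(A)^{(s)}$. Now apply Lemma \ref{oriented} and Theorem \ref{criterion}.
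\end{proof}

\section{TCR of algebras over a connective base}\label{sec:base}

From now on, $k$ is a commutative ring spectrum with involution whose underlying spectrum is connective, and $B=\THR(k)$. A $k$-algebra with anti-involution is a ring spectrum with anti-involution $A$ which is a $k$-algebra, such that $k\otimes A\to A$ commutes with the involutions. This map makes $\THR(A)$ a unital $B$-module in the homotopy category of $G$-spectra. Likewise $B$ has a unital multiplication.

\subsection{Euler-nilpotent ring spectra}

\begin{defn}
We call $k$ \emph{Euler-nilpotent} if, for some $c$ and $j$, the image of $\eps_c^j$ in
\[
\pi_0\big(S^{j(V(2^c)\oplus\sigma)}\otimes B\big)^{hG}
\]
is zero. This is condition iii) of Theorem \ref{B}.
\end{defn}

\begin{theorem}\label{suff}
If $k$ is Euler-nilpotent, then $\gamma_A$ is an equivalence for every $k$-algebra with anti-involution $A$.
\end{theorem}

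\begin{proof}
We work in Borel $G$-spectra. By the multiplication of $B$, some $\eps_c^j$ annihilates $B$. So does $\eps_{c+i}^j$, for every $i\geq0$.

The underlying spectrum of $B$ is connective. By \cite[Corollary II.4.7]{NS}, its genuine fixed-points are therefore an iterated pullback of homotopy fixed-points and Tate constructions. That is, there is a fibre sequence
\[
B^{(s)}\longrightarrow\prod_{i=0}^sB^{hC_{2^i}}\longrightarrow\prod_{i=1}^{s}(B^{tC_2})^{h(C_{2^i}/C_2)}.
\]
All of its maps are equivariant for the residual actions, where the $i$-th factors carry the action of $G/C_{2^i}\cong G$.

The inflation of $\eps_c$ along $G\to G/C_{2^i}$ is $\eps_{c+i}$. Thus the action of $\eps_c^j$ on either $i$-th factor is obtained by applying an exact functor to the null map $\eps_{c+i}^j\otimes B$. By Lemma \ref{annih}, $\eps_c^{2j}$ annihilates $B^{(s)}$ for every $s$.

Fixed-points are lax monoidal, so $\THR(A)^{(s)}$ is a retract of $B^{(s)}\otimes\THR(A)^{(s)}$. It is then annihilated by $\eps_c^{2j}$ as well, and Theorem \ref{criterion} applies.
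\end{proof}

\subsection{The integers, real K-theory and Real bordism}

\begin{prop}\label{LQ}
Suppose that for some $h$ the fibre of $\TC(k;2)^\wedge_2\to L_h(\TC(k;2)^\wedge_2)$ is bounded above. Then $k$ is Euler-nilpotent.
\end{prop}

\begin{proof}
On Borel $G$-spectra consider the exact functor
\[
\Psi(Y)=\colim_j\big(S^{j(V(2)\oplus\sigma)}\otimes Y\big)^{hG},
\]
where the colimit is taken along $\eps_1$. We must show that the unit of $B$ maps to zero in $\pi_0\Psi(B)$.

By Lemmas \ref{annih} and \ref{oriented}, $\Psi$ vanishes on $\Sph[1/2]$-modules, on $L_h$-local spectra, and on spectra with finitely many non-zero homotopy groups. It also vanishes if $Y$ is bounded above. Indeed, homotopy fixed-points preserve upper bounds, so $\Psi(Y)=\colim_q\Psi(\tau_{\geq-q}Y)$. It follows that $\Psi(B)\simeq\Psi(B^\wedge_2)$. It also follows that $\Psi(\TC(k;2)^\wedge_2)=0$, where $G$ acts through $\Z/2$.

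There are $\Z/2$-equivariant maps
\[
\Sph\longrightarrow\TC(k;2)\longrightarrow{\lim}_F\,(B^\wedge_2)^{hC_{2^m}}\simeq(B^\wedge_2)^{h\T}
\]
whose composite is the unit. The equivalence comes from (\ref{cof}), because $\map(M_\infty,B^\wedge_2)=0$. The last spectrum is $2$-complete. By adjunction, the unit $\Sph\to B^\wedge_2$ therefore factors $G$-equivariantly through $\TC(k;2)^\wedge_2$, and so it vanishes after applying $\Psi$.
\end{proof}

\begin{example}\label{examples}
The hypothesis of Proposition \ref{LQ} concerns only the underlying ring spectrum.
\begin{enumerate}
\item It holds for $H\Z$ with $h=1$. By Rognes \cite{Rog1,Rog2}, up to finitely many homotopy groups $\TC(\Z;2)^\wedge_2$ is an iterated extension of shifts of $ku^\wedge_2$ and $K(\mathbb F_3)^\wedge_2$. Both agree with their $L_1$-localisations in high degrees.
\item It holds for $ko$ with $h=2$. Angelini-Knoll, Ausoni and Rognes \cite{AAR} prove that $\TC(ko)^\wedge_2\to L_2^f(\TC(ko)^\wedge_2)$ is an equivalence in high degrees, and that $L_2^f$ and $L_2$ agree on $\TC(ko)$. They then agree on its $2$-completion as well, since they agree on $\Sph[1/2]$-modules.
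\end{enumerate}
Together with Theorem \ref{suff}, this proves Theorem \ref{C}, i).
\end{example}

\begin{prop}\label{MUR}
Neither $MU_\R$ nor $\Sph$ is Euler-nilpotent.
\end{prop}

\begin{proof}
Multiplication gives a unital $G$-map $\THR(MU_\R)\to MU_\R$, where $G$ acts on the target through $\Z/2$. The unit of $MU_\R$ also factors through $\THR(\Sph)=\Sph$. So it suffices to show that $\eps_c^j$ is non-zero in the Borel cohomology of $MU_{\R}$, which we localise at $2$.

This cohomology is the Borel $\Z/2$-equivariant cohomology of $B\T=\C P^\infty$ with complex conjugation. The representation $V(2^c)$ defines the $2^c$-th power of the tautological Real line bundle. By the Real orientation, the cohomology is a power series ring on a class $x$, and the Thom isomorphism takes $\eps_c^j$ to $a^j([2^c](x))^j$. Here $[2^c](x)$ is the $2^c$-series of the universal formal group law, with coefficients in the Lazard ring $L=\pi_{*(1+\sigma)}MU_\R$.

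We use the homotopy fixed-points spectral sequence of $MU_\R$, computed by Hu and Kriz \cite{HK}. Its $E_2$-term is $L[a,u^{\pm1}]/(2a)$, with $a$ in filtration one. Its differentials are generated by
\[
d_{2^{i+1}-1}(u^{2^{i-1}})=a^{2^{i+1}-1}v_i,\qquad i\geq1.
\]
Choose $h\geq1$ with $2^{h+1}-1>j$, and let $I=(2,v_1,\dots,v_{h-1})\subset L$. A class of filtration $j$ can only be hit by a differential of length at most $j$, and the boundaries of these lie in the ideal generated by $I$. Hence $a^jy\neq0$ for every $y\in L\setminus I$.

The ring $L/I$ is a domain, and over it $[2](x)=v_hx^{2^h}+\cdots$ is non-zero. So some coefficient of $([2^c](x))^j$ lies outside $I$.
\end{proof}

\section{Counterexamples at the prime 2}\label{sec:counter}

In this section we prove the converse of Theorem \ref{suff}, in the following form.

\begin{theorem}\label{counter}
Suppose that $k$ is not Euler-nilpotent. Then there is a sequence $A_0\to A_1\to\cdots$ of $k$-algebras with anti-involution, with colimit $A$, such that:
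\begin{enumerate}
\item as $\Z/2$-spectra, $A$ and each $A_d$ are tensor products of $k$ with a $(-2)$-connective $\Z/2$-spectrum;
\item $\gamma_A$ is not injective on $\pi_0$;
\item $\colim_d\pi_0\TCR(A_d;2)^\phi\to\pi_0\TCR(A;2)^\phi$ is not surjective.
\end{enumerate}
\end{theorem}

Theorem \ref{B} follows from Theorems \ref{suff} and \ref{counter}. Theorem \ref{D} follows from Corollary \ref{bounded}, Proposition \ref{MUR}, and the case $k=\Sph$ of Theorem \ref{counter}.

\subsection{Detecting Euler classes on manifolds}

\begin{lemma}\label{test}
Suppose that $k$ is not Euler-nilpotent, and let $n\geq1$. There is a closed smooth free $G$-manifold $Q$ such that, for all sufficiently large powers $w$ of $2$, the image of $a^ne_n$ in
\[
[Q_+,S^{V(2^n)\oplus n\sigma}\otimes B]^{D_w}
\]
is non-zero.
\end{lemma}

\begin{proof}
Let $y=a^ne_n$, and let $Q_i$ be the Stiefel manifold of orthonormal $2$-frames in $\R^i$. If $y$ is non-zero on $Q$ over $D_w$, then it is non-zero over every larger dihedral group. So if the lemma fails, $y$ vanishes in the Borel $B$-cohomology of each of the $G$-spaces
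\[
P_i=Q_i\times G/D_{2^i},\qquad i\geq2.
\]

The mapping telescope $P$ of $P_2\to P_3\to\cdots$ is a union of two $G$-subcomplexes, each equivalent to a disjoint union of spaces $P_i$. The class $y$ vanishes on both, so $y^2$ vanishes on $P$.

The union of the $Q_i$ is contractible. By (\ref{cof}), the cofibre of $P_+\to S^0$ is therefore Borel equivalent to $M_\infty$, and $y^2$ extends over $M_\infty$. By Lemma \ref{annih}, $a$ annihilates the Borel spectrum $M_\infty$. Hence $ay^2=0$ in the Borel cohomology of a point. As $\eps_n^{2n+1}$ is a multiple of $ay^2$, this contradicts the hypothesis on $k$.
\end{proof}

\subsection{THR of group-rings and square-zero extensions}

\begin{lemma}\label{KT}
Let $Y$ be a connected pointed $G$-CW complex. There is a discrete group $\Gamma$ with anti-involution such that $\Sigma^\infty Y$ is a retract of $\THR(\Sph[\Gamma])$ in Borel $G$-spectra.
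\end{lemma}

\begin{proof}
The theorem of Kan and Thurston \cite{KT} assigns to a pointed connected space $Z$, naturally in $Z$, an aspherical space $K$ and a fibration $K\to Z$ which is an isomorphism on homology with all local coefficients. We apply it to $Z=(S(\C^\infty)\times Y)/\T$. This is a $\Z/2$-space with a fixed base-point, given by a real unit vector and the base-point of $Y$. By naturality, $K\to Z$ is a map of pointed $\Z/2$-spaces.

Let $\widetilde K\to K$ be the pullback of the principal $\T$-bundle $S(\C^\infty)\times Y\to Z$. Then $\widetilde K$ is a connected aspherical $G$-space with a $\Z/2$-fixed point, and the $G$-map $\widetilde K\to Y$ is a homology isomorphism. Let $\Gamma=\pi_1\widetilde K$. Its anti-involution is the automorphism induced by $\Z/2$, followed by inversion.

We have $\THR(\Sph[\Gamma])\simeq\Sigma^\infty_+B^{di}\Gamma$, and the dihedral bar construction $B^{di}\Gamma$ is Borel equivalent to the free loop space of $B\Gamma$ (see \cite{Hog} and \cite[\S5]{DMPR}). The involution of $B\Gamma$ induces the same automorphism of $\Gamma$ as that of $\widetilde K$, so these pointed aspherical $\Z/2$-spaces are Borel equivalent. Thus $B^{di}\Gamma$ is Borel equivalent to $\map(\T,\widetilde K)$, where $\T$ rotates the loops and $\Z/2$ acts on both source and target.

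The orbit map $\widetilde K\to\map(\T,\widetilde K)$, which sends $x$ to the loop $z\mapsto zx$, is $G$-equivariant. It is a section of evaluation at $1$, whose homotopy fibres are discrete. It is therefore an equivalence onto a $G$-invariant component. So $\Sigma^\infty_+\widetilde K$ is a Borel retract of $\THR(\Sph[\Gamma])$. Finally, $\Sigma^\infty_+\widetilde K\simeq\Sigma^\infty_+Y$ has $\Sigma^\infty Y$ as a retract.
\end{proof}

For a cofibrant orthogonal $\Z/2$-spectrum $M$, let $\Sph\vee M$ be the ring spectrum with zero multiplication on $M$ and with the involution given by the action. We need the two cases
\[
\Lambda^+=\Sph\vee S^1,\qquad\Lambda^-=\Sph\vee S^{-1-\sigma}\vee S^{-1-\sigma}.
\]
Counting the factors $M$ in the dihedral nerve gives a weight decomposition
\[
\THR(\Lambda^\pm)=\bigoplus_{\ell\geq0}\Theta_\ell^\pm,\qquad\Theta^\pm_0=\Sph.
\]
The cyclotomic structure is given by diagonal maps, so it takes $(\Theta^\pm_{2\ell})^{\phi C_2}$ to $\Theta^\pm_\ell$.

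\begin{lemma}\label{sqzero}
For $\ell\geq1$, the underlying spectrum of $\Theta_\ell^+$ is $(2\ell-1)$-connective, and that of $\Theta_\ell^-$ is $(-\ell-1)$-connective. Let $w,N\geq2$ be even. There are virtual representations $\beta^+$ and $\beta^-$ of $G$, of dimensions $2w-1$ and $-Nw-1$, such that in Borel $G$-spectra
\[
\Theta^+_w\simeq(G/D_w)_+\otimes S^{\beta^+},\qquad\text{and}\qquad(G/D_w)_+\otimes S^{\beta^-}\text{ is a retract of }\Theta^-_{Nw}.
\]
\end{lemma}

\begin{proof}
We adapt the calculation of Hesselholt and Madsen for the dual numbers \cite{HM}. The weight $\ell$ part of the dihedral nerve of $\Sph\vee M$ is generated by the summand $M^{\wedge\ell}$ of the $(\ell-1)$-simplices, on which all the face maps are trivial. Its realisation consists of configurations of $\ell$ points on the circle labelled by $M$, and a configuration goes to the base-point when two points collide.

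The product of the points, multiplied by $(-1)^{\ell-1}$, defines a $G$-map from the space of configurations to $G/D_\ell$. Its fibre is the open simplex of gap lengths. The weight $\ell$ part is therefore
\[
G_+\wedge_{D_\ell}\big(M^{\wedge\ell}\wedge\Delta^{\ell-1}/\partial\Delta^{\ell-1}\big).
\]
Here $D_\ell$ permutes the factors $M$ as the vertices of the regular $\ell$-gon, with reflections also applying the involution. It permutes the barycentric coordinates as the edges. The connectivity claims follow.

Let $\Pi$ be the permutation representation on the vertices. The cellular chain complex of the dual polygon shows that the reduced permutation representation on the edges is $\sigma\otimes\Pi-\sigma$. Hence, when $M$ is a wedge of copies of $S^\alpha$, each wedge summand of $M^{\wedge\ell}$ contributes the sphere of
\[
(\alpha+\sigma)\otimes\Pi-\sigma,
\]
regarded as a virtual representation of the stabiliser of that summand.

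For even $w$, a virtual real representation of $D_w$ extends to $G$ as soon as its character is constant on the reflections. Indeed, all irreducible representations extend except for two characters, which take opposite values on the two classes of reflections, and the sum of these two is $V(w/2)$.

For $\Theta_w^+$ we have $\alpha=1$ and $\ell=w$. The character of $(1+\sigma)\otimes\Pi-\sigma$ equals $1$ on every reflection, which gives $\beta^+$.

For $\Theta^-_{Nw}$ we have $\alpha=-1-\sigma$ and $\ell=Nw$. Take the summand of $M^{\wedge\ell}$ with the first sphere at the $w$-th roots of unity and the second sphere at all other vertices. Its stabiliser is $D_w$. Since $N$ is even, each reflection in $D_w$ fixes two vertices. So the character of $-\Pi-\sigma$ equals $-1$ on every reflection, which gives $\beta^-$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

We construct $A$ so that suitable weight summands of $\THR(A)$ contain the manifolds of Lemma \ref{test}, while the summands of doubled weight are $2$-connective. The second property will let us lift classes along $R$.

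\subsubsection{The ring spectrum}

For each $n\geq1$ choose $Q_n$ and a power $w_n$ of $2$ as in Lemma \ref{test}, and put
\[
q_n=\dim Q_n,\qquad d_n=2w_n+2q_n,\qquad N_n=2d_n-2.
\]
After enlarging the $w_n$, we may assume that $w_n\geq q_n+2$ and that $d_n$ is strictly increasing. Let $\beta_n=\beta^-+d_n\beta^+$, with $\beta^\pm$ as in Lemma \ref{sqzero} for $w_n$ and $N_n$. Its dimension is
\[
-N_nw_n-1+d_n(2w_n-1)=2w_n-d_n-1=-2q_n-1.
\]

The virtual $G$-vector bundle $V(2^n)-\sigma-\beta_n-TQ_n$ over $Q_n$ has rank $q_n+2$. Since $G$ acts freely and this rank exceeds $\dim(Q_n/G)$, it is represented by an actual $G$-vector bundle. Its Thom space $Y_n$ is a connected pointed $G$-complex. By Atiyah duality,
\begin{equation}\label{thom}
\Sigma^\infty Y_n\simeq\map\big((Q_n)_+,S^{V(2^n)-\sigma-\beta_n}\big).
\end{equation}

Let $\Gamma$ be the group given by Lemma \ref{KT} for $\bigvee_nY_n$. We define
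\[
A_d=k\otimes\Sph[\Gamma]\otimes\Lambda^-\otimes(\Lambda^+)^{\otimes d},\qquad A=\colim_dA_d.
\]
The $\Z/2$-spectra $\Sph[\Gamma]$ and $\Lambda^+$ are connective, and $\Lambda^-$ is $(-2)$-connective. This proves i).

The $G$-spectrum $T=\THR(A)$ is the sum, over finitely supported sequences $\bv=(\ell_0;\ell_1,\ell_2,\dots)$ of non-negative integers, of
\[
T_\bv=B\otimes\THR(\Sph[\Gamma])\otimes\Theta^-_{\ell_0}\otimes\bigotimes_{i\geq1}\Theta^+_{\ell_i}.
\]
The cyclotomic structure identifies $(T_{2\bv})^{\phi C_2}$ with $T_\bv$. Let
\[
\bv_n=(N_nw_n;\underbrace{w_n,\dots,w_n}_{d_n},0,0,\dots).
\]
The weights $2^j\bv_n$, for $n\geq1$ and $j\geq0$, are pairwise distinct. By Lemma \ref{sqzero}, the underlying spectrum of $T_{2^j\bv_n}$ is $(2^{j+1}w_n-d_n-1)$-connective. Since $4w_n-d_n-1=2w_n-2q_n-1\geq3$, we conclude that
\begin{equation}\label{conn}
\text{the underlying spectrum of $T_{2^j\bv_n}$ is $2$-connective for all $j\geq1$.}
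\end{equation}

\subsubsection{The Euler classes}

Fix $n$ and write $w=w_n$. The diagonal and a projection exhibit $G/D_w$ as a retract of $(G/D_w)^{d_n+1}$. By Lemmas \ref{KT} and \ref{sqzero}, $T_{\bv_n}$ thus has the Borel retract
\[
B\otimes(G/D_w)_+\otimes S^{\beta_n}\otimes\Sigma^\infty Y_n.
\]
The dual of $(G/D_w)_+$ is $(G/D_w)_+\otimes S^{-\sigma}$. So by (\ref{thom}) this retract is
\[
Z_n=\map\big((G/D_w\times Q_n)_+,S^{V(2^n)}\otimes B\big).
\]
Since $Q_n$ is a finite free $G$-complex, $Z_n$ is both free and Borel complete. We therefore obtain $G$-maps
\[
Z_n\longrightarrow EG_+\otimes T_{\bv_n}\longrightarrow T_{\bv_n}\longrightarrow Z_n
\]
whose composite is an equivalence. The class $e_n$ and the unit of $B$ define an element of $\pi_0^GZ_n$. Let $\xi_n\in\pi_0^G(EG_+\otimes T_{\bv_n})$ be its image. It has two properties:
\begin{enumerate}[label=(\alph*)]
\item the restriction of $\xi_n$ to $D_{2^i}$ is zero for $i\leq n$;
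\item the image of $a^n\xi_n$ in $\pi_0^{D_{w_n}}(S^{n\sigma}\otimes T_{\bv_n})$ is non-zero.
\end{enumerate}
The first holds because $V(2^n)$ has a non-zero $D_{2^n}$-fixed vector. For the second, map to $Z_n$ and pull back along the $D_w$-map $Q_n\to G/D_w\times Q_n$ given by the identity coset. The result is the non-zero class of Lemma \ref{test}.

\subsubsection{A class in the kernel of the comparison map}

Let $\cC_j$ be the family of subgroups of $C_{2^j}$, so that $E\cC_0=EG$. We set
\[
T^\circ_{n,j}=(E\cC_j)_+\otimes T_{2^j\bv_n},\qquad T^\circ=\bigoplus_{n\geq1,\ j\geq0}T^\circ_{n,j}.
\]
The space $(E\cC_j)^{C_2}$ is a model for $E\cC_{j-1}$ if $j\geq1$, and is empty if $j=0$. Hence the structure map of $T$ gives $(T^\circ_{n,j})^{\phi C_2}\simeq T^\circ_{n,j-1}$ for $j\geq1$, while $(T^\circ_{n,0})^{\phi C_2}=0$. Thus $T^\circ$ is a real $2$-cyclotomic spectrum with a map to $T$. The families $\cC_j$ contain no reflections, so $X_m(T^\circ)^\phi=0$ for all $m$, and $E(T^\circ)=0$.

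For $j,m\geq1$ there is a fibre sequence
\[
(T_{2^j\bv_n})_{hD_{2^m}}\longrightarrow(T^\circ_{n,j})^{D_{2^m}}\xrightarrow{\ R\ }(T^\circ_{n,j-1})^{D_{2^{m-1}}}.
\]
By (\ref{conn}) its first term is $2$-connective. So is $(T^\circ_{n,j})^{\Z/2}\simeq(T_{2^j\bv_n})_{h\Z/2}$. Therefore, for $s\leq1$, the group $\pi_s^{D_{2^m}}T^\circ_{n,j}$ vanishes if $j>m$, and $R^j$ identifies it with $\pi_s^{D_{2^{m-j}}}T^\circ_{n,0}$ if $j\leq m$. Writing $i=m-j$, we get
\begin{equation}\label{split}
\pi_s^{\Z/2}\big((T^\circ)^{C_{2^m}}\big)\cong\bigoplus_{n\geq1}\ \bigoplus_{i=0}^m\pi_s^{D_{2^i}}(EG_+\otimes T_{\bv_n}),\qquad s\leq1.
\end{equation}
Under this isomorphism $R$ forgets the summands with $i=m$. Since $F$ commutes with $R$, it kills the summands with $i=0$, and maps the $i$-th summands to the $(i-1)$-st by restriction of subgroups.

By (a), only finitely many of the classes $\res^G_{D_{2^i}}\xi_n$ with $i\leq m$ are non-zero. They therefore define an element
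\[
y_m=\big(\res^G_{D_{2^i}}\xi_n\big)_{n\geq1,\ 0\leq i\leq m}\in\pi_0^{\Z/2}\big((T^\circ)^{C_{2^m}}\big),
\]
and $Ry_m=Fy_m=y_{m-1}$. By (\ref{split}), $R$ is surjective on $\pi_1^{\Z/2}$. The Milnor sequence then gives
\[
\pi_0^{\Z/2}\TRR(T^\circ;2)\cong{\lim}_R\,\pi_0^{\Z/2}\big((T^\circ)^{C_{2^m}}\big).
\]
The element $(y_m)$ of this group is fixed by $F$, so it lifts to $\pi_0^{\Z/2}\TCR(T^\circ;2)$. Let $z\in\pi_0^{\Z/2}\TCR(A;2)$ be the image of a lift, and let $z^\phi$ be its class in $\pi_0\TCR(A;2)^\phi$. Since $E(T^\circ)=0$, naturality gives $\gamma_A(z^\phi)=0$.

Consider the projections
\[
\rho_n\colon\TCR(A;2)\longrightarrow T^{C_{w_n}}\longrightarrow(T_{\bv_n})^{C_{w_n}}.
\]
The weights $2^j\bv_{n'}$ are distinct, so $\rho_n(z)$ is the image of $\res^G_{D_{w_n}}\xi_n$. By (b), $\rho_n(a^nz)\neq0$ for every $n$. Hence $z^\phi\neq0$, which proves ii).

Finally, suppose that $z^\phi$ came from $\pi_0\TCR(A_d;2)^\phi$. Then for all large $n$ the class $a^nz$ would come from $\pi_0^{\Z/2}(S^{n\sigma}\otimes\TCR(A_d;2))$. But $\THR(A_d)$ is the sum of the $T_\bv$ with $\ell_i=0$ for $i>d$, so $\rho_n$ vanishes on $\TCR(A_d;2)$ once $d_n>d$. This contradicts $\rho_n(a^nz)\neq0$, and proves iii). \qed

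\begin{thebibliography}{DMPR21}

\bibitem[AAR]{AAR} G.~Angelini-Knoll, Ch.~Ausoni and J.~Rognes, \emph{Algebraic K-theory of real topological K-theory}, arXiv:2309.11463.

\bibitem[BHM93]{BHM} M.~B\"okstedt, W.~C.~Hsiang and I.~Madsen, \emph{The cyclotomic trace and algebraic K-theory of spaces}, Invent. Math. \textbf{111} (1993), 465--539.

\bibitem[CDH$^+$26]{CDH4} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories IV: Karoubi-Grothendieck-Witt theory}, arXiv:2611.13248.

\bibitem[CMM21]{CMM} D.~Clausen, A.~Mathew and M.~Morrow, \emph{K-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. \textbf{34} (2021), 411--473.

\bibitem[DMP24]{DMP} E.~Dotto, K.~Moi and I.~Patchkoria, \emph{On the geometric fixed points of real topological cyclic homology}, J. Lond. Math. Soc. \textbf{109} (2024), e12862; arXiv:2106.04891.

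\bibitem[DMPR21]{DMPR} E.~Dotto, K.~Moi, I.~Patchkoria and S.~P.~Reeh, \emph{Real topological Hochschild homology}, J. Eur. Math. Soc. \textbf{23} (2021), 63--152.

\bibitem[HK01]{HK} P.~Hu and I.~Kriz, \emph{Real-oriented homotopy theory and an analogue of the Adams--Novikov spectral sequence}, Topology \textbf{40} (2001), 317--399.

\bibitem[HM97]{HM} L.~Hesselholt and I.~Madsen, \emph{On the K-theory of finite algebras over Witt vectors of perfect fields}, Topology \textbf{36} (1997), 29--101.

\bibitem[H\o g16]{Hog} A.~H\o genhaven, \emph{Real topological cyclic homology of spherical group rings}, arXiv:1611.01204.

\bibitem[KT76]{KT} D.~M.~Kan and W.~P.~Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology \textbf{15} (1976), 253--258.

\bibitem[MNN19]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Derived induction and restriction theory}, Geom. Topol. \textbf{23} (2019), 541--636.

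\bibitem[NS18]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[QS21]{QS} J.~D.~Quigley and J.~Shah, \emph{On the equivalence of two theories of real cyclotomic spectra}, arXiv:2112.07462.

\bibitem[Rav92]{Rav} D.~C.~Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Stud. 128, Princeton University Press, 1992.

\bibitem[Rog99a]{Rog1} J.~Rognes, \emph{Topological cyclic homology of the integers at two}, J. Pure Appl. Algebra \textbf{134} (1999), 219--286.

\bibitem[Rog99b]{Rog2} J.~Rognes, \emph{Algebraic K-theory of the two-adic integers}, J. Pure Appl. Algebra \textbf{134} (1999), 287--326.

\end{thebibliography}

\end{document}
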